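# A short proof of the classification of L-space Montesinos knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Moore proved that the Montesinos knots with a positive L-space surgery are the torus knots $T(2,2n+1)$ and the pretzel knots $P(-2,3,2n+1)$. Their proof depends on the classifications of fibered Montesinos knots, of fibered pretzel links, and of L-space pretzel knots. We give a short proof that uses none of these.

## 1. Introduction

An *L-space knot* is a knot in $S^3$ with a positive surgery to a Heegaard Floer L-space.

**Theorem (Baker–Moore [BM]).** *The L-space Montesinos knots are exactly $T(2,2n+1)$ and $P(-2,3,2n+1)$, for $n\ge 0$.*

The listed knots were already known to be L-space knots. The knots $P(-2,3,q)$ with $q=1,3,5$ are torus knots, positive torus knots have lens space surgeries [Mo], and $q\geq 7$ is treated in [OS, §2]. As in [BM], the task is to show that there are no others.

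### Previous work

Baker and Moore start from Hirasawa and Murasugi's classification of fibered Montesinos knots [HM]. They search its cases for negative Hopf bands and twisting loops, which leaves two families. They eliminate one by determinant estimates and a check of the knot $10_{145}$. For the other they quote Lidman and Moore's classification of L-space pretzel knots [LM]. That result in turn uses Gabai's classification of fibered pretzel links [G2], case-by-case counts of Kauffman states, and computations for sporadic knots.

Lidman, Moore and Zibrowius [LMZ] later used immersed curve invariants to prove that L-space knots have no essential Conway spheres. This excludes Montesinos knots of length at least four, but not those of length three. Taut foliations also exclude many Montesinos knots [Sa]. I know of no other complete proof of the theorem.

### What is new

We keep Baker and Moore's plan of first finding the tight fibered knots and then examining Alexander polynomials. We carry out both steps directly.

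Every Montesinos knot has a normal form with an integer parameter $e$. If $e\neq0$, the knot bounds a plumbing of twisted annuli, and everything can be read from this surface. The difficult part of classifying fibered Montesinos knots is the case $e=0$, where the natural surface may compress many times. Our main point is that this case can be discarded without finding the genus or the fiber. Either a free group argument shows that the knot is not fibered (Lemma 1), or a cut-and-paste argument shows that its slice genus is less than its genus (Lemma 2).

The first five coefficients of the Alexander polynomial then finish the proof. There are no sporadic cases, determinant estimates, knot tables or computer calculations. Along the way we recover the second theorem of [BM], on tight fibered Montesinos knots (Proposition 3).

### Tools

Seifert surfaces are oriented and have no closed components, but may be disconnected. Write $\chi(L)$ for the largest Euler characteristic of a Seifert surface for $L$. Write $g$ and $g_4$ for the genus and the smooth slice genus. Call a knot *tight* if it is fibered with quasipositive fiber. Equivalently, its open book supports the tight contact structure [He, Prop. 2.1].

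Besides textbook material, we use three general facts.

**(A) L-space knots.** An L-space knot is tight [Ni, OS, He], and the nonzero coefficients of its Alexander polynomial are $\pm1$ and alternate in sign [OS]. A tight knot has $g_4=g$ [He, Thm. 1.2].

**(B) Plumbing.** A plumbing of incompressible surfaces is incompressible [G1]. An incompressible Seifert surface of a fibered knot is a fiber (see [Ko]). A plumbing is a fiber surface if and only if its summands are [G1], and it is quasipositive if and only if its summands are [Ru].

Thus, *if a tight knot bounds an iterated plumbing of incompressible surfaces, every summand is a quasipositive fiber surface.* For even $n$, let $A(n)$ be the unknotted annulus with $n$ right-handed half-twists, so that its core has self-linking $n/2$. It is incompressible if $n\ne0$. It is a quasipositive fiber surface only if $n=-2$, when it is the positive Hopf band.

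**(C) Skein triples.**

1. For a skein triple $L_+,L_-,L_0$, the minimum of $\chi(L_+)$, $\chi(L_-)$, $\chi(L_0)-1$ is attained at least twice [ST, Thm. 1.4].
2. If an oriented band surgery along $b$ turns $L$ into $L_0$, and $\chi(L_0)>\chi(L)$, then $L$ has a Seifert surface of Euler characteristic $\chi(L)$ containing $b$ ([ST, HS]; stated in this form in [BIRS, §4]).

## 2. A Seifert surface

The constructions in this section are standard; compare [G3, HM].

We denote rational tangles by their fractions, with a vertical column of $n$ right-handed half-twists equal to $1/n$. The Montesinos knot
$$K=M(x_1,\dots,x_r\mid e),\qquad x_i\in\mathbb Q\setminus\mathbb Z,\quad e\in\mathbb Z,$$
is the numerator closure of $x_1+\dots+x_r+e$. It is unchanged by moving an integer between $x_i$ and $e$, and by cyclically permuting or reversing the $x_i$. Let $\alpha_i\ge2$ be the denominator of $x_i$. Since $K$ is a knot, at most one $\alpha_i$ is even.

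Put $[\,]=0$ and $[c_1,\dots,c_m]=1/(c_1-[c_2,\dots,c_m])$. Call a reduced fraction *even* if its numerator or denominator is even. Every even fraction $z\in(-1,1)$ has an expansion with nonzero even entries. Indeed, if $z\neq 0$, let $c_1$ be the even integer nearest to $1/z$. Then $c_1\ne0$, and $c_1-1/z$ is an even fraction in $(-1,1)$ with smaller denominator.

We normalize $K$ in one of two ways.

* **Even type: some $\alpha_i$ is even.** Each $x_i$ has two representatives modulo $1$ in $(-1,1)$. One of them is even if $\alpha_i$ is odd, and both are even if $\alpha_i$ is even. So we may arrange that every $x_i$ is an even fraction in $(-1,1)$ and that $e$ is an even integer. Let $n_i$ be the even integer nearest to $1/x_i$. Then $|n_i|\geq2$.
* **Odd type: all $\alpha_i$ are odd.** Arrange that $|x_i|<1/2$, and let $n_i$ be the odd integer nearest to $1/x_i$. Then $|n_i|\ge3$.

In both types $n_i-1/x_i$ is an even fraction in $(-1,1)$. Hence
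$$x_i=[n_i,c_{i2},\dots,c_{im_i}],\qquad c_{ij}\text{ even and nonzero}.$$
From now on $e$ denotes its value in this normal form.

The *chain* $(c_1,\dots,c_m)$ is the linear plumbing of $A(c_1),\dots,A(c_m)$. Plumbing its first annulus across a flat horizontal band changes the tangle formed by the band's edges from $0$ to $[c_1,\dots,c_m]$. The chain may be placed in a small ball on either side of the band. A quarter-turn takes a tangle $x$ to $-1/x$. Therefore a vertical band with $n_i$ half-twists, with the chain $(c_{i2},\dots,c_{im_i})$ plumbed across it, has boundary tangle $x_i$. We call this possibly empty chain the $i$th *tail*.

For integers $k_j$ of equal parity, let $\Pi(k_1,\dots,k_l)$ be the *pretzel surface*: two discs joined by vertical bands with $k_1,\dots,k_l$ half-twists. Then $K$ has the following Seifert surface $F$.

* If $e=0$, take $\Pi(n_1,\dots,n_r)$ and plumb the $i$th tail across the $i$th band, on the positive side of the surface.
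* If $e\ne0$ and the type is odd, do the same with $|e|$ extra bands, each with $\varepsilon=e/|e|$ half-twists.
* If $e\neq0$ and the type is even, plumb the $r$ chains $(n_i,c_{i2},\dots,c_{im_i})$ across the horizontal annulus $A(-e)$, along disjoint squares.

If $r\le2$, then $K$ is trivial or two-bridge, so it bounds a disc or a single chain with nonzero even entries. If $K$ is tight, (B) makes every entry $-2$, and $K=T(2,2n+1)$. **We assume from now on that $r\ge3$.**

## 3. If $e=0$, the knot is not tight

Say that $(n_1,\dots,n_r)$ has a *cancelling pair* if two cyclically adjacent entries are $2$ and $-2$, in either order.

The first lemma can also be deduced from Gabai's work on pretzel links [G2, G3]. We prove it directly by Stallings folding [St]. The use of free groups for pretzel surfaces goes back to Crowell and Trotter [CT].

**Lemma 1.** *If $e=0$ and there is no cancelling pair, then $K$ is not fibered.*

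*Proof.* By (B), it suffices to show that $\Pi=\Pi(n_1,\dots,n_r)$ is incompressible and is not a fiber surface. We show that each of the two push-off maps $\pi_1(\Pi)\to\pi_1(S^3\setminus\Pi)$ is injective but not surjective.

The spine of $\Pi$ is a planar graph $\Theta$ with two vertices and edges $E_1,\dots,E_r$. The complement of $\Pi$ is homotopy equivalent to a dual graph $\Theta^*$. This has one vertex in front of the diagram, one behind it, and an edge $y_i$ through the region between $E_i$ and $E_{i+1}$. Indices are taken modulo $r$.

Fix a side of $\Pi$. The push-off of $E_i$ spirals around the $i$th band. It crosses the plane of the diagram once for each half-twist, alternately to the left and right of the band. It is therefore a path of length $|n_i|\geq2$ whose labels alternate between $y_{i-1}$ and $y_i$. Subdivide each $E_i$ accordingly. The push-off is then a map of graphs $\Theta\to\Theta^*$.

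This map is locally injective except at the two original vertices, where end edges of $E_i$ and $E_{i+1}$ may both be labelled $y_i$. This happens only if $n_i$ and $n_{i+1}$ have opposite signs, because spirals of equal sign and parity start on the same side and end on the same side. These pairs of edges are disjoint. Fold each pair together.

Each fold merges an interior vertex of $E_i$ with one of $E_{i+1}$. The merged vertex has three edges, labelled $y_{i-1},y_i,y_{i+1}$, and these labels are distinct because $r\ge3$.

The only exception occurs when a path $E_i$ of length two is folded at both ends. Both its neighbours then have the opposite sign. They have length at least four, since there is no cancelling pair. So the midpoint of $E_i$ merges with exactly one vertex of each neighbour, and its four edges are labelled $y_{i-2},y_{i-1},y_i,y_{i+1}$. These labels are distinct if $r\ge4$. If $r=3$, no other folds have occurred, since the two neighbours have the same sign. We then also fold the two edges labelled $y_{i-2}=y_{i+1}$. This merges two further interior vertices into one with three distinct labels.

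Every fold identified edges with distinct far endpoints, so it was a homotopy equivalence. We have obtained an immersion $\Theta'\to\Theta^*$, where $\Theta'$ has more than two vertices. An immersion of connected graphs is $\pi_1$-injective, and it lifts to an embedding in the cover corresponding to its image subgroup [St]. If ours were $\pi_1$-surjective, it would itself be an embedding. This is impossible, since $\Theta^*$ has two vertices. ∎

A statement close to the next lemma appears in [Ba, Prop. 1.6]. The proof below is independent of it and computes neither $g(K)$ nor $g_4(K)$.

**Lemma 2.** *If $e=0$ and there is a cancelling pair, then $g_4(K)<g(K)$.*

*Proof.* We may assume the pair is $n_1,n_2$. Let $S$ be the sphere that cuts $S^3$ into a ball $B_1$ containing $x_1+x_2$ and a ball $B_2$ containing $x_3+\dots+x_r$. It meets $F$ in two arcs $a,a'$, one in each disc of the pretzel surface. Put $F_j=F\cap B_j$ and $L_j=\partial F_j$. Let the band $b$ be a thin neighbourhood of $a$ in $F$.

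**Step 1.** *Every Seifert surface $Q\subset B_1$ for $L_1$ has $\chi(Q)<\chi(L_1)$.*

Join $a$ to $a'$ by a flat band $\beta$ outside $B_1$. Then $Q\cup\beta$ and $F_1\cup\beta$ are Seifert surfaces for the same oriented link. The second is $\Pi(n_1,n_2,0)$ with two tails, which is a boundary sum of two chains with nonzero entries. Its Seifert matrix is nonsingular, since plumbing gives block triangular Seifert matrices. By the Alexander polynomial bound, it has maximal Euler characteristic. Hence $\chi(Q)\le\chi(F_1)$.

On the other hand, $F_1$ is the flat annulus $\Pi(2,-2)=A(0)$ with tails in small balls on its positive side. It compresses on its negative side, so $\chi(F_1)<\chi(L_1)$.

**Step 2.** *Every Seifert surface $R$ for $K$ that contains $b$ has $\chi(R)<\chi(L_1)+\chi(L_2)-2$.*

Make $R$ transverse to $S$. Then $R\cap S$ consists of $a$, one other arc, and some circles. The other arc joins the two points of $K$ in the open disc $S\setminus a$, so after an isotopy it is $a'$. Remove the circles that are inessential in the annulus $S\setminus(a\cup a')$ by surgery along innermost discs, discarding any closed components. This does not decrease $\chi(R)$.

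None of the remaining circles bounds a disc in $B_j\setminus K$. Such a disc would lift to a compressing disc of slope $0$ for the boundary of the double branched cover of $B_j$. But this cover is either a solid torus with meridian of slope $x_3\ne0$, or a Seifert fibered space over a disc with at least two exceptional fibers, which has incompressible boundary.

It follows that the components of $R\cap B_j$ that miss $K$ have $\chi\le0$. Let $R_j$ be the union of the other components. Since we cut $R$ along two arcs and some circles,
$$\chi(R)\le\chi(R_1)+\chi(R_2)-2 .$$
The boundary of $R_j$ consists of $L_j$ and some number $k_j$ of circles in $S$. Capping these circles by disjoint discs outside $B_j$ gives a Seifert surface for $L_j$. Thus
$$\chi(R_j)\le\chi(L_j)-k_j.$$
If $k_1>0$, this gives $\chi(R_1)<\chi(L_1)$. If $k_1=0$, Step 1 gives the same inequality. This proves Step 2.

**Step 3.** Surgery on $K$ along $b$ gives a connected sum $L_0$ of $L_1$ and $L_2$. Hence
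$$\chi(L_0)-1\ge\chi(L_1)+\chi(L_2)-2.$$
Suppose that $g_4(K)=g(K)$. A saddle followed by a Seifert surface for $L_0$ gives a surface for $K$ in the four-ball, so $\chi(K)\ge\chi(L_0)-1$.

Let $K'$ be obtained from $K$ by giving $b$ a full twist. Then $K$ and $K'$ differ by a crossing change with oriented resolution $L_0$. By (C1), one of $\chi(K)$ and $\chi(K')$ equals $\chi(L_0)-1$. By (C2), that knot has a Seifert surface of this Euler characteristic containing its band. Untwisting the band if necessary, we obtain a Seifert surface $R\supset b$ for $K$ with $\chi(R)=\chi(L_0)-1$. This contradicts Step 2. ∎

## 4. The tight Montesinos knots

**Proposition 3.** *If $K$ is tight and $r\geq3$, then $F$ is an iterated plumbing of positive Hopf bands, and $K$ is*
$$M\Big(\tfrac{-m_1}{m_1+1},\dots,\tfrac{-m_r}{m_r+1}\,\Big|\,2\Big)\ \text{ (even type)}\qquad\text{or}\qquad M\Big(\tfrac{-m_1}{2m_1+1},\dots,\tfrac{-m_r}{2m_r+1}\,\Big|\,1\Big)\ \text{ (odd type)}.$$

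*Proof.* By (A) and Lemmas 1 and 2, $e\ne0$.

In even type, $F$ is by construction a plumbing of incompressible annuli. By (B) they are all $A(-2)$. So $e=2$ and $x_i=[-2,\dots,-2]=-m_i/(m_i+1)$.

In odd type, we use the standard fact that $\Pi(\varepsilon,k_1,\dots,k_l)$, with $\varepsilon=\pm1$, is a plumbing of $A(k_1+\varepsilon)$ and $\Pi(\varepsilon,k_2,\dots,k_l)$. To see this, consider the region of the diagram between the first two bands. It meets the half-twisted band along its crossing arc, from one side only. Slide the $k_1$-band across this region. It then lies in a collar on that side of the remaining surface, over an arc through the half-twisted band. This exhibits the plumbing.

By induction, $F$ is an iterated plumbing of the annuli $A(n_i+\varepsilon)$, of $|e|-1$ copies of $A(2\varepsilon)$, and of the annuli in the tails. All are incompressible because $|n_i|\ge3$, so all are $A(-2)$. The equation $n_i+\varepsilon=-2$ forces $\varepsilon=1$ and $n_i=-3$. There can be no copy of $A(2)$, so $e=1$. Finally, $x_i=[-3,-2,\dots,-2]=-m_i/(2m_i+1)$. ∎

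## 5. Proof of the theorem

Let $K$ be an L-space Montesinos knot with $r\ge3$. It is tight, so Proposition 3 applies. Use the cores of the Hopf bands as a basis of $H_1(F)$. We claim that the Seifert matrix is $U-I$, where $U$ is the adjacency matrix of a directed graph $\Gamma$ with no directed cycles.

Plumbing a positive Hopf band across a band traversed by just one earlier core adds a diagonal entry $-1$ and one off-diagonal entry. We orient the new core to make that entry $+1$. This adds a leaf to $\Gamma$. So in even type, $\Gamma$ is a star whose $r$ arms have $m_i=\alpha_i-1$ vertices.

In odd type, start with $\Pi(1,-3,\dots,-3)$. Let $\gamma_i$ run up the half-twisted band and down the $i$th of the other bands. Each pair $\gamma_i,\gamma_j$ with $i<j$ is the same ordered basis on a copy of $\Pi(1,-3,-3)$. For a suitable orientation of $F$, the Seifert matrix of this copy is $\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$. So $\Gamma$ is the complete graph on $r$ vertices, directed by $i\to j$ for $i<j$, with a path attached for each tail. This proves the claim.

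In both types $U$ is nilpotent, so the Alexander polynomial
$$\Delta(t)=\det\big((I-U)-t(I-U^{T})\big)$$
has constant term $1$.

**Odd type.** The coefficient of $t$ is
$$-\operatorname{tr}\big((I-U)^{-1}(I-U^T)\big)=-\operatorname{tr}I+\sum_{k\ge1}\operatorname{tr}(U^kU^T).$$
Every term of the sum is nonnegative. The terms $k=1$ and $k=2$ count the edges and triangles of $\Gamma$, while $\operatorname{tr}I$ counts its vertices. Each tail contributes equally many edges and vertices. So the coefficient is at least
$$-r+\binom r2+\binom r3>0.$$
This contradicts the alternation of signs in (A).

**Even type.** Put $s=-t$, so that $\Delta=\det\big((1+s)I-U-sU^T\big)$. For a path with $k-1$ vertices, this determinant is $p_k=(1-s^k)/(1-s)$, by the recursion $p_{k+1}=(1+s)p_k-sp_{k-1}$. Expanding at the centre of the star gives its Coxeter polynomial (compare [Hi]):
$$\Delta=(1+s)\prod_i p_{\alpha_i}-s\sum_i p_{\alpha_i-1}\prod_{j\ne i}p_{\alpha_j}.$$
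At most one $\alpha_i$ is even, so $\alpha_i+\alpha_j\ge5$ for $i\ne j$. Therefore
$$
\begin{aligned}
(1-s)^r\Delta&=(1+s)\prod_i(1-s^{\alpha_i})-\sum_i(s-s^{\alpha_i})\prod_{j\ne i}(1-s^{\alpha_j})\\
&\equiv 1-(r-1)s+(r-2)\sum_i s^{\alpha_i+1}\pmod{s^5}.
\end{aligned}
$$
By (A), every coefficient of $\Delta$ has absolute value at most $1$. The coefficient of $s^2$ is
$$\binom{r+1}{2}-r(r-1)=-\frac{r(r-3)}2,$$
so $r=3$. Let $\nu_k$ be the number of $\alpha_i$ equal to $k$. Dividing by $(1-s)^3$ gives
$$\Delta\equiv1+s+(\nu_2-2)s^3+(3\nu_2+\nu_3-5)s^4\pmod{s^5}.$$
Since $\nu_2\le1$, the coefficient of $s^3$ forces $\nu_2=1$. The coefficient of $s^4$ then forces $\nu_3\ge1$.

So the denominators are $2,3,q$ with $q\ge3$ odd. Every permutation of three tangles is a rotation or a reversal. Hence
$$K=M\big(-\tfrac12,-\tfrac23,-\tfrac{q-1}{q}\,\big|\,2\big)=M\big(-\tfrac12,\tfrac13,\tfrac1q\,\big|\,0\big)=P(-2,3,q).$$
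Together with the case $r\le2$ in Section 2, which includes $P(-2,3,1)=T(2,5)$, this proves the theorem. ∎
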